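\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[semicolon]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{runningexample}{Running Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\pay}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{The Shape of Robust Trust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent who consults a possibly misaligned adviser should accept reported beliefs inside a trust region and project all others onto it. \citet{DS} prove this and show that the region can be taken to be connected. Under their assumptions, we show that it is path-connected and is a decreasing intersection of topological balls. With at most three states it is contractible. This threshold is exact: with four or more states, every optimal trust region may fail to be contractible. In regular problems, the optimal rule is essentially unique, and the region is a point or has an interior homeomorphic to Euclidean space. We also prove a converse. When Bayes-optimal payoffs are unique and the adviser's beliefs have full support, the largest trust regions that avoid the boundary of the simplex are, up to scale, exactly the compact intersections of Bregman balls with bounded centers.
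\end{abstract}

\section{Introduction}

A person who relies on an AI system must decide how far to believe it. If the system is usually honest but might not be, accepting every report invites manipulation, while rejecting every report wastes information. \citet{DS} resolve this trade-off under a worst-case criterion. Their adviser reports his belief truthfully with a known probability and may otherwise say anything. Their main theorem states that every optimal rule is equivalent to one that accepts reports inside a \emph{trust region} and replaces other reports by beliefs on its boundary. The region can be chosen connected and, in a sense defined through lines, non-hollow.

With two states, this makes the region an interval. With more states it leaves much open. A solid torus is connected and non-hollow, and so are some sets whose points cannot be joined by paths. Nor does the theorem say whether the region is unique, or which sets actually arise. In this paper we address these questions in the same model.

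Our first result needs no additional assumption. The trust region is path-connected and \emph{cellular}: it is the intersection of a shrinking sequence of topological balls. In particular, it can be contracted to a point within any neighborhood of itself, so it has no tunnels or cavities of any dimension.

It is then natural to conjecture that the region can be contracted within itself. We show that the conjecture holds in all problems if and only if there are at most three states. With any number of states, it holds when the agent has finitely many actions and types, and when her indirect utility is strictly convex on the whole simplex.

For problems that are regular in the sense of \citet{DS}, we obtain more. The optimal rule is essentially unique. The region is either the prior alone or has an interior homeomorphic to Euclidean space, and in the latter case it is a closed topological ball if it avoids the boundary of the simplex. If the adviser's beliefs have full support, all optimal trust regions contain the same interior beliefs.

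Finally, we ask which sets are trust regions. Suppose that each belief has a unique Bayes-optimal payoff profile. A message is then safe to trust if it is not too far, in Bregman distance, from any belief the adviser might hold. The largest trust region is thus an intersection of Bregman balls. We prove that, up to scale, optimality imposes nothing else: for any compact intersection of this kind with bounded centers, we construct an adviser for whom a small copy of it is the largest optimal region. One consequence is that a unique trust region need not be star-shaped about any belief.

\subsection{Literature review}

The closest work is \citet{DS}, and we build on their construction of an optimal strategy from a convex menu of payoff profiles. They obtain connectedness from that convexity, describe safe beliefs by linear inequalities (their Section 5.1), prove uniqueness with two states, and show numerically that the region need not be convex. Our converse uses their idea of certifying optimality by balancing truthful reports against misaligned ones. Subsequent work has varied the model: \citet{Gradwohl} studies several advisers and a binary state, and \citet{AGH} study an adviser known only through a performance guarantee. An early relative of the binary trust region is the censored likelihood ratio of \citet{Huber}.

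Our topological questions resemble classical ones about Pareto frontiers. \citet{Peleg} shows that the efficient points of a closed convex set form a contractible set, and \citet{Luc} shows that the weakly efficient points are arcwise connected. A trust region consists instead of the \emph{beliefs that support} part of a frontier, and our counterexample shows that such sets can behave worse. \citet{BWYY} relate uniqueness of Bregman projections to convexity of a set or of its image under the gradient map, and we use similar dual coordinates. Cellularity was introduced by \citet{Brown60}. The standard convex analysis that we use can be found in \citet{Rock}.

\section{Model}

We use the model of \citet{DS}. The state $\omega$ lies in a set $\Omega$ with $N\ge2$ elements and has a full-support prior $\mu_0$. We regard the set of beliefs $\Delta$ as a full-dimensional simplex in $\R^d$, where $d=N-1$, with vertices $e_\omega$. Interiors are taken in $\R^d$, and $\Ball$ is the closed unit ball.

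The agent sees a private type $\theta\in\Theta$ and chooses an action $a\in A$, where $\Theta$ and $A$ are compact metric spaces. Her payoff $u(a,\omega,\theta)$ is continuous in $a$, and $\sup_a|u|$ is integrable in each state. The adviser's signal is independent of $\theta$ given $\omega$, and his posterior $s\in\Delta$ has distribution $\tau$. With probability $\alpha$ he is aligned and sends the message $m=s$. Otherwise he follows an arbitrary reporting strategy. We assume $\alpha\in(0,1]$.\footnote{When $\alpha=0$, \citet{DS} show that the trust region can be taken to be $\{\mu_0\}$, so its shape is not in question.}

A \emph{private strategy} maps types to lotteries over actions. It induces a \emph{profile} $w\in\R^N$ of expected payoffs, one for each state. We write $\pay{\mu}{w}$ for the expectation of $w$ under belief $\mu$ and reserve the dot for the inner product of $\R^d$. Let $W$ be the set of profiles, and define
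\[
U(\mu)=\max_{w\in W}\pay{\mu}{w},\qquad B(w)=\{\mu\in\Delta:\pay{\mu}{w}=U(\mu)\}.
\]
A profile $w$ is \emph{Bayes-optimal} at the beliefs in the convex set $B(w)$.

A \emph{strategy} $\sigma$ assigns a private strategy to each message. Its value $V(\sigma)$ is the infimum of the agent's expected payoff over reporting strategies of the misaligned adviser, and it is \emph{optimal} if it attains $V^*=\sup_\sigma V(\sigma)$. Two strategies are \emph{equivalent} if, each paired with some worst-case reporting strategy, they generate the same joint law of state, type, message, and action. Equivalent strategies have the same value.

\begin{definition}
A \emph{trust region strategy} (TRS) is a strategy for which there are a nonempty compact set $T\subseteq\Delta$ and a map $P:\Delta\to T$ with the following properties. The response to every message $m$ is Bayes-optimal at $P(m)$, and the segment from $m$ to $P(m)$ meets $T$ only at $P(m)$. If the strategy is optimal, $T$ is an \emph{optimal trust region}.
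\end{definition}

Thus $P(m)=m$ on $T$. We impose the definition at every message, because a misaligned adviser can send any of them.

\paragraph{Regularity.} Call the agent's problem \emph{determinate} if every $\mu\in\Delta$ has a unique Bayes-optimal profile $w_\mu$. Then $w_\mu$ is continuous in $\mu$, and $U$ is differentiable on $\inte\Delta$. As in \citet{DS}, the problem is \emph{regular} if it is determinate and no profile is Bayes-optimal at two distinct interior beliefs. In that case $B(w_\mu)=\{\mu\}$ for every interior $\mu$.

\begin{runningexample}
A forecaster with no private information announces $a\in\Delta$ and receives $-|a-e_\omega|^2$. The problem is regular, and $U(\mu)$ equals $|\mu|^2$ plus an affine function. Announcing $\mu$ when the correct belief is $s$ costs $|s-\mu|^2$.
\end{runningexample}

\section{Main Results}

\subsection{Trust Regions in Dual Coordinates}

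A \emph{menu} is a nonempty compact convex set $C\subseteq W$. Its best payoff, worst payoff, and value are
\[
h_C(s)=\max_{w\in C}\pay{s}{w},\quad \ell_C(s)=\min_{w\in C}\pay{s}{w},\quad
G(C)=\int\big[\alpha h_C+(1-\alpha)\ell_C\big]\,d\tau .
\]
A menu is \emph{upward closed} if it contains every profile in $W$ that weakly dominates one of its elements. The next proposition lists what we take from \citet{DS}. Parts (a) and (b) are established in their Appendices A.1 and A.2, and part (c) follows from their Theorem 3.

\begin{proposition}[Dworczak and Smolin]\label{prop:DS}\leavevmode
\begin{enumerate}
\item[(a)] $W$ is compact and convex. Every strategy induces a measurable map $g:\Delta\to W$ from messages to profiles, and every such map arises. Its value is at most $G(C_g)$, where $C_g$ is the closed convex hull of the range of $g$. Moreover, $V^*=\max_C G(C)$. If $C$ maximizes $G$, measurable selections $g(m)\in\arg\max_{w\in C}\pay{m}{w}$ exist and are optimal.
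\item[(b)] For every optimal $\sigma$ there are an upward closed maximizer $C$ of $G$ and an equivalent TRS $\bar\sigma$ with trust region
\[
T_C=\{\mu\in\Delta:h_C(\mu)=U(\mu)\}=\bigcup_{w\in C}B(w).
\]
The strategy $\bar\sigma$ agrees with $\sigma$ at $\tau$-almost every message, and at every $m$ it selects a maximizer of $\pay{m}{\cdot}$ over $C$. Each maximizer of $\pay{m}{\cdot}$ over $C$ is Bayes-optimal at some belief.
\item[(c)] If $\alpha\le1/N$, then $V^*=U(\mu_0)$.
\end{enumerate}
\end{proposition}

We call the sets $T_C$ in part (b) \emph{canonical trust regions}. These are the regions that \citet{DS} prove to be connected and non-hollow. To study them, we index payoff profiles by their slopes as functions of the belief. For $x\in\R^d$, let
\begin{equation}\label{eq:fk}
f(x)=\max_{\mu\in\Delta}[\mu\cdot x-U(\mu)],\qquad k(x)=\max_{s\in\Delta}[\ell_C(s)-s\cdot x],
\end{equation}
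and let $K=\{x:f(x)+k(x)\le0\}$. Both functions are convex and Lipschitz. The subdifferential $\partial f(x)$ is the set of beliefs at which $U$ has a supporting plane of slope $x$, and $x\in K$ means that this plane lies above the guarantee $\ell_C$.

\begin{lemma}\label{lem:dual}
The set $K$ is nonempty, compact, and convex, and
\[
T_C=\partial f(K):=\bigcup_{x\in K}\partial f(x).
\]
If $\min(f+k)<0$, then $\inte K=\{f+k<0\}\neq\emptyset$. If $\min(f+k)=0$, then all profiles in $C$ are Bayes-optimal at a common belief, and $T_C$ is star-shaped about that belief.
\end{lemma}
\begin{proof}See Appendix \ref{app:dual}.\end{proof}

\subsection{The Topology of the Trust Region}

\begin{definition}
A set $T\subseteq\R^d$ is \emph{cellular} if $T=\bigcap_nQ_n$, where each $Q_n\subseteq\R^d$ is homeomorphic to $\Ball$ and $Q_{n+1}\subseteq\inte Q_n$.
\end{definition}

\begin{theorem}[General Shape]\label{thm:shape}
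Every canonical trust region is path-connected and cellular. Hence every optimal strategy is equivalent to a TRS whose trust region has both properties.
\end{theorem}
\begin{proof}See Appendix \ref{app:shape}.\end{proof}

If $\partial f$ were a homeomorphism, Lemma \ref{lem:dual} would make the region a deformed convex set. In general, one belief may support many slopes, and one slope may be supported by many beliefs. We obtain the enclosing balls by smoothing $f$ while penalizing slopes outside $K$. We obtain paths by moving beliefs in small steps that push the associated slope into the interior of $K$.

Recall that a set is \emph{contractible} if its identity map is homotopic, within the set, to a constant map.

\begin{theorem}[Contractibility]\label{thm:contract}
Every canonical trust region is contractible in each of the following cases:
\begin{enumerate}
\item[(a)] $N\le3$;
\item[(b)] $A$ and $\Theta$ are finite;
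\item[(c)] $U$ is strictly convex on $\Delta$.
\end{enumerate}
In case (c), the projection $P$ of the strategy $\bar\sigma$ is continuous.
\end{theorem}
\begin{proof}See Appendix \ref{app:contract}.\end{proof}

Part (a) places no restriction on the decision problem. Its proof selects the inward movement continuously, and relies on a fact special to the plane: a normal cone that contains two independent directions has nonempty interior. Theorem \ref{thm:counter} below shows that the bound $N\le3$ cannot be raised.

\begin{runningexample}
The forecaster trusts $\mu$ exactly when $|s-\mu|^2\le U(s)-\ell_C(s)$ for every $s\in\Delta$. Her canonical region is therefore an intersection of Euclidean balls with the simplex, and $P$ is the nearest-point projection onto it.
\end{runningexample}

\subsection{Uniqueness and Regular Problems}

So far we have described particular optimal regions. In determinate problems we can also control the others.

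\begin{lemma}\label{lem:largest}
Suppose that the problem is determinate.
\begin{enumerate}
\item[(a)] Any two optimal strategies induce the same profile at $\tau$-almost every message.
\item[(b)] Suppose also that $\alpha<1$ and $\tau$ has full support. Then $\ell_C$ is the same function $\ell^*$ for all maximizers $C$ of $G$, and the only canonical region is
\[
T^*=\{\mu\in\Delta:\pay{s}{w_\mu}\ge\ell^*(s)\text{ for all }s\in\Delta\}.
\]
Every optimal trust region is contained in $T^*$ and meets $B(w_m)$ for $\tau$-almost every $m\in T^*$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:regular}.\end{proof}

We call $T^*$ the \emph{largest optimal trust region}.

\begin{theorem}[Regular Problems]\label{thm:regular}
Suppose that the problem is regular, and let $T$ be a canonical trust region.
\begin{enumerate}
\item[(a)] Either $T=\{\mu_0\}$, or $\inte T$ is homeomorphic to $\R^d$ and dense in $T\cap\inte\Delta$. In the second case, if $T\subseteq\inte\Delta$, then $T$ is homeomorphic to $\Ball$.
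\item[(b)] If $\alpha<1$ and $\tau$ has full support, all optimal trust regions have the same intersection with $\inte\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix \ref{app:regular}.\end{proof}

In a regular problem, then, the agent either ignores the adviser or can trust a full-dimensional set of reports. This is the many-state form of the dichotomy between a point and an interval that \citet{DS} find with two states.

\section{Which Sets Are Trust Regions?}

For a differentiable convex function $H:\R^d\to\R$, write
\[
L_y(s)=H(y)+\nabla H(y)\cdot(s-y),\qquad D_H(s,y)=H(s)-L_y(s).
\]
The function $D_H$ is the distance of \citet{Bregman}.

\begin{definition}
A \emph{Bregman body} for $H$ is a nonempty compact set of the form
\[
\{y\in\R^d:D_H(s,y)\le r(s)\text{ for all }s\in S\},
\]
where $S\subseteq\R^d$ is bounded and $r:S\to\R$.
\end{definition}

A \emph{copy} of a set $T$ is a set $\mu+\eps T$ with $\mu\in\R^d$ and $\eps>0$.

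\begin{theorem}[Characterization]\label{thm:converse}
For a set $T\subseteq\R^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some copy of $T$ lies in $\inte\Delta$ and is the largest optimal trust region for a determinate problem, some $\alpha\in(0,1)$, and some full-support $\tau$.
\item[(b)] $T$ is a Bregman body for some $H$.
\end{enumerate}
Under (b), every copy $\mu+\eps T$ with $\mu\in\inte\Delta$ and $\eps$ small enough will do, and $\tau$ can be given an atom at each point of any prescribed countable subset of $\Delta$. If $H$ is strictly convex, the problem can be chosen regular, and the copy is then its only optimal trust region.
\end{theorem}
\begin{proof}See Appendix \ref{app:converse}.\end{proof}

\paragraph{Sketch of proof.} The main task is to construct $\tau$ from $T$. A misaligned adviser with belief $s$ steers the agent to the trusted belief $p$ farthest from $s$. For the response at $p$ to be optimal, this adviser must be offset by truthful reports of a belief $m$ on the other side of $p$. But an adviser with belief $m$ may himself be misaligned, and must be offset in turn. Likewise, each untrusted truthful report needs a misaligned type to justify discounting it. Every belief therefore generates a chain of beliefs, possibly infinite in both directions, with prescribed relative masses. We show that these masses are summable when $\alpha$ is slightly above one half. In one direction this follows from the room available around a small copy of $T$. In the other it follows from an inequality for the gap between the best and worst payoffs on the menu.

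\begin{runningexample}
Rescaling a quadratic $H$ does not change the decision problem. Hence every sufficiently small ellipse around an interior belief is the three-state forecaster's unique trust region for a suitable adviser. No triangle in $\inte\Delta$ is a canonical region for her, since an intersection of balls of bounded radius has no flat side.
\end{runningexample}

Theorem \ref{thm:converse} also gives an approximate converse to Lemma \ref{lem:dual} that needs no differentiability.

\begin{corollary}\label{cor:dense}
Let $f:\R^d\to\R$ be convex and Lipschitz, and let $K$ be nonempty, compact, and convex. Then $\partial f(K)$ is a Hausdorff limit of sets each of which has a copy that is the only optimal trust region of a regular problem with full-support $\tau$. In particular, for every $N\ge3$ there is a regular problem whose only optimal trust region is not star-shaped about any point.
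\end{corollary}
\begin{proof}See Appendix \ref{app:dense}.\end{proof}

Finally, the characterization lets us show that Theorem \ref{thm:shape} cannot be strengthened to contractibility, however the trust region is chosen.

\begin{theorem}[Failure of Contractibility]\label{thm:counter}
For every $N\ge4$ there are a determinate problem, an $\alpha\in(0,1)$, and a full-support $\tau$ for which no optimal trust region is contractible.
\end{theorem}
\begin{proof}See Appendix \ref{app:counter}.\end{proof}

The region in the example has two sequences of thin teeth, whose tips approach one belief from two directions. A contraction would have to move that belief along both directions at once. This kind of obstruction is familiar from comb spaces \citep[Chapter 0]{Hatcher}. The work lies in producing it from an optimal decision rule.

\section{Concluding Remarks}

\paragraph{Summary.} The trust region of \citet{DS} is always path-connected and cellular. A contractible region exists in every problem exactly when there are at most three states. For determinate problems with full-support advice, the largest regions that avoid the boundary of the simplex are, up to scale, the Bregman bodies.

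\paragraph{Implications for AI use.} Corollary \ref{cor:dense} shows that a guardrail restricted to convex or star-shaped sets of reported beliefs can be suboptimal. Lemma \ref{lem:dual} shows that a convex restriction on the slopes of the agent's payoff profiles entails no loss. Slopes are therefore the more convenient coordinates in which to specify a guardrail.

\paragraph{Directions for future research.} Our characterization is up to scale. It leaves $\alpha$ free, and the distributions it constructs are atomic. We have not characterized the regions that arise for a given decision problem and a given $\alpha$. We also leave open whether a regular problem with four or more states can have a non-contractible canonical region. By Theorems \ref{thm:contract} and \ref{thm:regular}, this would require the region to touch the boundary of the simplex and $U$ to be affine on a boundary segment.

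\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:dual}}\label{app:dual}

We use the following consequence of separation. If $D\subseteq\R^N$ is compact and convex and $\pay{\mu}{v}\le\max_{w\in D}\pay{\mu}{w}$ for all $\mu\in\Delta$, then $v\le w$ for some $w\in D$. The symmetric statement holds for minima. In particular, an upward closed menu satisfies
\begin{equation}\label{eq:floor}
C=\{w\in W:\pay{s}{w}\ge\ell_C(s)\text{ for all }s\in\Delta\}.
\end{equation}

Define $v_x\in\R^N$ by $\pay{\mu}{v_x}=\mu\cdot x-f(x)$. This affine function is at most $U$ on $\Delta$, with equality exactly on $\partial f(x)$. It is at least $\ell_C$ on $\Delta$ if and only if $x\in K$.

If $\mu\in T_C$, some $w\in C$ is Bayes-optimal at $\mu$. Then $w=v_x$, where $x$ is the slope of $\pay{\cdot}{w}$, so $x\in K$ and $\mu\in\partial f(x)$. Conversely, let $x\in K$ and $\mu\in\partial f(x)$. By separation, some $w\in W$ satisfies $w\ge v_x$. This $w$ is Bayes-optimal at $\mu$, and it belongs to $C$ by \eqref{eq:floor}. Hence $T_C=\partial f(K)$, and $K$ is nonempty. The set $K$ is closed and convex. It is bounded because $f(x)+k(x)$ differs by a bounded amount from $\max_{\mu,s\in\Delta}(\mu-s)\cdot x$.

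The claim for $\min(f+k)<0$ holds for any finite convex function. If the minimum is zero and is attained at $x$, then $0\in\partial f(x)+\partial k(x)$. So a single belief $s$ attains both maxima in \eqref{eq:fk}, and $0=f(x)+k(x)=\ell_C(s)-U(s)$. Thus $s\in B(w)$ for all $w\in C$, and $T_C$ is a union of convex sets containing $s$. \qed

\subsection{Proof of Theorem \ref{thm:shape}}\label{app:shape}

\begin{lemma}\label{lem:smooth}
Let $f:\R^d\to\R$ be convex and $L$-Lipschitz, let $K$ be nonempty, compact, and convex, and let $T=\partial f(K)$. For each $\eps>0$ there are $\delta>0$ and a differentiable, strongly convex $F:\R^d\to\R$ such that
\[
T\subseteq\nabla F\big(\inte(K+\delta\Ball)\big)\quad\text{and}\quad\nabla F(K+2\delta\Ball)\subseteq T+\eps\Ball .
\]
\end{lemma}
\begin{proof}
Since $\partial f$ is bounded and has a closed graph, we can choose $\delta$ with $\partial f(K+3\delta\Ball)\subseteq T+(\eps/2)\Ball$. The envelope $f_\eta(x)=\min_z[f(z)+|x-z|^2/(2\eta)]$ of \citet{Moreau} is convex and differentiable. It satisfies $f-\eta L^2/2\le f_\eta\le f$, and $\nabla f_\eta(x)\in\partial f(z)$ for some $z$ with $|z-x|\le\eta L$. Put
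\[
F(x)=f_\eta(x)+\kappa\dist(x,K)^2+\eta|x|^2,\qquad\kappa=\eps/(16\delta).
\]
For small $\eta$ and $x\in K+2\delta\Ball$, the gradient of the first term lies in $T+(\eps/2)\Ball$, and the other two gradients have norm at most $\eps/4$. This gives the second inclusion.

For the first, let $\mu\in\partial f(x_0)$ with $x_0\in K$. If $\dist(x,K)\ge\delta$, then
\[
[F(x)-\mu\cdot x]-[F(x_0)-\mu\cdot x_0]\ge\kappa\delta^2-\eta L^2/2-\eta|x_0|^2,
\]
which is positive for small $\eta$, uniformly in $x_0\in K$. So the minimizer of $F(x)-\mu\cdot x$ lies in $\inte(K+\delta\Ball)$, and $\nabla F=\mu$ there.
\end{proof}

\noindent\textit{Step 1: Cellularity.} Let $T=T_C=\partial f(K)$. The gradient of a differentiable, strongly convex function is a homeomorphism of $\R^d$. Hence $Q=\nabla F(K+\delta\Ball)$ is homeomorphic to $\Ball$, and $T\subseteq\inte Q\subseteq Q\subseteq T+\eps\Ball$. Letting $\eps$ decrease to zero fast enough gives the required nested sequence.

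\medskip
\noindent\textit{Step 2: A path-connected core.} Star-shaped sets are path-connected, so by Lemma \ref{lem:dual} we may assume $\inte K\ne\emptyset$. Subtracting a common linear function from $U$ and $\ell_C$ translates $K$ and leaves $T$ unchanged, so we may assume $0\in\inte K$.

Following \citet{Minty}, let $\pi(z)$ be the minimizer of $f(x)+|x-z|^2/2$. The map $\pi$ is continuous and onto, with convex fibers $\pi^{-1}(x)=x+\partial f(x)$. It is a closed map because $z-\pi(z)$ is bounded. Under a closed continuous surjection with connected fibers, preimages of connected sets are connected. So $\pi^{-1}(\inte K)$ is open and connected, and hence path-connected. Its image under $z\mapsto z-\pi(z)$ is $\partial f(\inte K)$, which is therefore path-connected.

\medskip
\noindent\textit{Step 3: Paths to the core.} Let $\gamma(x)=\min\{r\ge0:x\in rK\}$, a convex function with some Lipschitz constant $L_\gamma$. Fix $m\in T$ and $\lambda\in(0,1]$, and let $x'$ minimize $f(x)-m\cdot x+\lambda\gamma(x)$. Some $x_0\in K$ minimizes $f(x)-m\cdot x$, so $\gamma(x')\le\gamma(x_0)\le1$. The first-order condition gives $\phi\in\partial\gamma(x')$ with $m':=m-\lambda\phi\in\partial f(x')$. Thus $m'\in T$ and $|m'-m|\le\lambda L_\gamma$. Since $\phi\cdot x'=\gamma(x')$,
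\[
U(m)\ge U(m')+x'\cdot(m-m')=U(m')+\lambda\gamma(x').
\]
Repeat this step starting from $m'$, and let $J=\max U-\min U$. Within $2J/\lambda+1$ steps, some step has $\gamma(x')\le1/2$. We obtain a polygonal path from $m$ to the compact set $\partial f(K/2)$. It has length at most $(2J+1)L_\gamma$ and stays within $\lambda L_\gamma$ of $T$. By the Arzel\`a--Ascoli theorem, along some sequence $\lambda\to0$ these paths, run at constant speed, converge uniformly. The limit is a path in $T$ from $m$ to $\partial f(K/2)\subseteq\partial f(\inte K)$. \qed

\subsection{Proof of Theorem \ref{thm:contract}}\label{app:contract}

\paragraph{Part (a).} If $N=2$, then $T=T_C$ is an interval. Let $N=3$, so that $d=2$. Star-shaped sets are contractible, so as above we may assume $2\eps\Ball\subseteq K$ for some $\eps>0$.

\medskip
\noindent\textit{Step 1: A rounded gauge.} For $r\in[0,1]$, let
\[
K_r=rK+\eps r(1-r)\Ball\subseteq\tfrac12r(3-r)K\subseteq K .
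\]
The set $\{(x,r):x\in K_r\}$ is compact, and it is convex because $r(1-r)$ is concave. Define $\Phi(x)=\min\{r:x\in K_r\}$ on $K$ and $\Phi=+\infty$ elsewhere. Then $\Phi$ is closed and convex, and $\Phi(x)\ge c|x|$ for some $c>0$. Let $\chi(\phi)=\max_{x\in K}\phi\cdot x$ and $\psi(\phi)=\chi(\phi)-\eps|\phi|$, so that $\psi(\phi)\ge\eps|\phi|$.

We have $\phi\in\partial\Phi(x)$ if and only if $r=\Phi(x)$ maximizes $r(\chi(\phi)-1)+\eps r(1-r)|\phi|$ over $[0,1]$ and $x$ maximizes the inner product with $\phi$ over $K_r$. There are three cases.
\begin{enumerate}
\item[(I)] If $\Phi(x)=0$, then $x=0$ and $\partial\Phi(x)=\{\phi:\chi(\phi)+\eps|\phi|\le1\}$.
\item[(II)] If $\Phi(x)=r\in(0,1)$, then $\phi$ must be normal to $K_r$ at $x$, with $\chi(\phi)+\eps(1-2r)|\phi|=1$. As $K_r$ is the sum of a convex set and a disk, it has at most one outer normal direction at $x$. So $\partial\Phi(x)$ has at most one element.
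\item[(III)] If $\Phi(x)=1$, then $\partial\Phi(x)=\{\phi\in N_K(x):\psi(\phi)\ge1\}$, where $N_K(x)$ is the normal cone. On this cone, $\psi(\phi)=\phi\cdot x-\eps|\phi|$.
\end{enumerate}

\noindent\textit{Step 2: A bounded selection.} For $m\in T$ and $\lambda>0$, let $x\in K$ minimize $f(x)-m\cdot x+\lambda\Phi(x)$, and define
\[
Y(m,\lambda)=\{\phi\in\partial\Phi(x):m-\lambda\phi\in\partial f(x)\}.
\]
This set is compact and convex. It is nonempty by the sum rule, which applies because $f$ is finite. It does not depend on the choice of minimizer, since at any other minimizer both subgradient inequalities must be equalities. Conversely, any $x$ for which such a $\phi$ exists is a minimizer. It follows that $Y$ has a closed graph. Let $\phi(m,\lambda)$ be the element of $Y(m,\lambda)$ of least norm.

We claim that $\psi(\phi(m,\lambda))\le1$, so that $|\phi(m,\lambda)|\le1/\eps$. This is immediate in cases (I) and (II). In case (III), compare $x$ with a minimizer $x_0\in K$ of $f(x)-m\cdot x$. Since $\Phi(x_0)\le1=\Phi(x)$, the point $x$ minimizes that function too, so $m\in\partial f(x)$. By convexity of $\partial f(x)$, if $\phi\in Y(m,\lambda)$, then $\phi/\psi(\phi)\in Y(m,\lambda)$. The element of least norm therefore has $\psi=1$.

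\medskip
\noindent\textit{Step 3: Continuity.} Let $(m_n,\lambda_n)\to(m,\lambda)$ in $T\times(0,\infty)$, and suppose that $\phi(m_n,\lambda_n)\to\phi'\ne\phi:=\phi(m,\lambda)$. Then $\phi'\in Y(m,\lambda)$, $\psi(\phi')\le1$, and $|\phi'|>|\phi|$. Let $x$ be a minimizer for $(m,\lambda)$. The midpoint $\bar\phi=(\phi+\phi')/2$ lies in $Y(m,\lambda)$, and $|\bar\phi|<|\phi'|$.

We show that $\bar\phi\in\inte\partial\Phi(x)$. Case (II) cannot occur. In case (I), $\chi(\bar\phi)+\eps|\bar\phi|<1$: this follows from homogeneity if $\phi$ and $\phi'$ lie on one ray from the origin, and from the strict triangle inequality otherwise. In case (III), $\psi(\phi)=\psi(\phi')=1$ and both vectors have positive inner product with $x$, so they are linearly independent. Hence $\psi(\bar\phi)>1$ and, \emph{because $d=2$}, $\bar\phi\in\inte N_K(x)$.

Now let $\bar\phi_n=(m_n-m+\lambda\bar\phi)/\lambda_n$, which tends to $\bar\phi$. For large $n$, we have $\bar\phi_n\in\partial\Phi(x)$ and $m_n-\lambda_n\bar\phi_n=m-\lambda\bar\phi\in\partial f(x)$. So $\bar\phi_n\in Y(m_n,\lambda_n)$. But $|\bar\phi_n|<|\phi(m_n,\lambda_n)|$ for large $n$, a contradiction. Since $\phi(\cdot,\cdot)$ is bounded, it is continuous.

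\medskip
\noindent\textit{Step 4: The contraction.} The map $(m,\lambda)\mapsto m-\lambda\phi(m,\lambda)$ takes values in $\partial f(K)=T$ and extends continuously to the identity at $\lambda=0$. The function $f(x)-m\cdot x$ has Lipschitz constant at most $\operatorname{diam}\Delta$. Once $\lambda c>\operatorname{diam}\Delta$, the minimizer in Step 2 is therefore $x=0$, and the map sends $T$ into the convex set $\partial f(0)\subseteq T$. A linear contraction of that set completes the homotopy.

\paragraph{Part (b).} Here $W$ is a polytope. Each $B(w)$ is an intersection of some of the finitely many polytopes $B(w')$ with $w'$ a vertex of $W$. So $T_C$ is a finite union of polytopes, and hence a retract of one of its neighborhoods in $\R^d$. By Theorem \ref{thm:shape}, this neighborhood contains a topological ball that contains $T_C$. A retract of a ball is contractible.

\paragraph{Part (c).} By strict convexity, each $B(w)$ has at most one point. If $w$ and $w'$ maximize $\pay{m}{\cdot}$ over $C$, so does their average. By Proposition \ref{prop:DS}(b), the average is Bayes-optimal at some belief, and then so are $w$ and $w'$. Hence $B(w)=\{P(m)\}$ for every maximizer $w$. Let $m_n\to m$, with maximizers $w_n$. Along any subsequence on which $(w_n,P(m_n))\to(w,p)$, the profile $w$ is a maximizer at $m$ and $p\in B(w)$, so $p=P(m)$. Thus $P$ is a continuous retraction of $\Delta$ onto $T_C$. \qed

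\subsection{Proofs of Lemma \ref{lem:largest} and Theorem \ref{thm:regular}}\label{app:regular}

\paragraph{Proof of Lemma \ref{lem:largest}.} (a) Let $g$ and $g'$ be optimal. The value is an infimum of linear functions of $g$, so $(g+g')/2$ is optimal. By Proposition \ref{prop:DS}(b), for $\tau$-almost every $m$ the profile $(g(m)+g'(m))/2$ is Bayes-optimal at some belief. Both $g(m)$ and $g'(m)$ are then Bayes-optimal at that belief, so they are equal.

(b) Let $C$ and $C'$ maximize $G$. Maximizing selections from the two menus are optimal, so they agree almost everywhere. Thus $C''=C\cap C'$ is a menu with $h_{C''}=h_C=h_{C'}$ almost everywhere, and $\ell_{C''}\ge\max\{\ell_C,\ell_{C'}\}$. Since $\alpha<1$, optimality forces $\ell_C=\ell_{C''}=\ell_{C'}$ almost everywhere. By continuity and full support, this holds everywhere. Equation \eqref{eq:floor} now shows that every canonical region equals $T^*$.

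Let $g$ be induced by an optimal TRS with region $T'$. By Proposition \ref{prop:DS}(a), $C_g$ maximizes $G$. For $m\in T'$ we have $w_m=g(m)\in C_g$, so $m\in T^*$. By Proposition \ref{prop:DS}(b), $g(m)=w_m$ for almost every $m\in T^*$. For such $m$, the belief $P(m)$ lies in $T'\cap B(w_m)$. \qed

\paragraph{Proof of Theorem \ref{thm:regular}.} (a) Write $T=T_C$. If $\min(f+k)=0$, Lemma \ref{lem:dual} and determinacy give $C=\{w\}$. Then $\pay{\mu_0}{w}=G(C)\ge G(\{w_{\mu_0}\})=U(\mu_0)$, so $T=B(w)=\{\mu_0\}$.

Suppose $\min(f+k)<0$. On $\inte\Delta$, the map $\nabla U$ is continuous and injective, so it is a homeomorphism onto an open set by invariance of domain. An interior belief $\mu$ lies in $T$ if and only if $\nabla U(\mu)\in K$. Hence $\inte T$ is the preimage of $\inte K=\{f+k<0\}$, and it is dense in $T\cap\inte\Delta$. Explicitly,
\[
\inte T=\{\mu\in\inte\Delta:\pay{s}{w_\mu}>\ell_C(s)\text{ for all }s\in\Delta\}.
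\]
This set is nonempty. Indeed, take $x\in\inte K$ and $\mu\in\partial f(x)$. As in Appendix \ref{app:dual}, $w_\mu\ge v_x$, so the strict inequalities hold at $\mu$. By continuity they hold at nearby interior beliefs.

For $\eps>0$, let $U_\eps(\mu)=U(\mu)+\eps\sum_\omega\mu(\omega)\log\mu(\omega)$, and define $f_\eps$ from $U_\eps$ as in \eqref{eq:fk}. Since $U$ is Lipschitz and convex, $\mu\cdot x-U_\eps(\mu)$ has a unique maximizer for each $x$, and that maximizer is interior. So $\nabla U_\eps$ is a homeomorphism from $\inte\Delta$ onto $\R^d$. The tangent plane of $U_\eps$ at $\mu$ is $\pay{\cdot}{w_\mu+\eps\log\mu}$, where $\log\mu=(\log\mu(\omega))_\omega$. Therefore $\nabla U_\eps$ maps
\[
O_\eps=\{\mu\in\inte\Delta:\pay{s}{w_\mu+\eps\log\mu}>\ell_C(s)\text{ for all }s\in\Delta\}
\]
onto the open convex set $\{f_\eps+k<0\}$. Each nonempty $O_\eps$ is thus homeomorphic to $\R^d$. Because $\log\mu<0$, these open sets increase to $\inte T$ as $\eps\downarrow0$. By \citet{Brown61}, the union of an increasing sequence of open sets homeomorphic to $\R^d$ is homeomorphic to $\R^d$.

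If $T\subseteq\inte\Delta$, every $x\in K$ equals $\nabla U(\mu)$ for $\mu\in\partial f(x)\subseteq T$. So $\nabla U$ maps $T$ homeomorphically onto $K$, a compact convex set with nonempty interior.

(b) By Lemma \ref{lem:largest}, an optimal region $T'$ is a nonempty subset of $T^*=T$. This settles the case $T=\{\mu_0\}$. Otherwise, $T'$ contains almost every $m\in\inte T$, since $B(w_m)=\{m\}$. As $T'$ is closed and $\tau$ has full support, $T'$ contains the closure of $\inte T$, and hence $T\cap\inte\Delta$. \qed

\subsection{Proof of Theorem \ref{thm:converse}}\label{app:converse}

We first describe Bregman bodies in dual coordinates. Stars on functions denote convex conjugates.

\begin{lemma}\label{lem:body}
Let $F:\R^d\to\R$ be strictly convex with $F(x)/|x|\to\infty$ as $|x|\to\infty$. Let $k:\R^d\to\R$ be convex and Lipschitz, and suppose that $K=\{F+k\le0\}$ is nonempty. Then $H=F^*$ is finite and differentiable, and $\partial F(K)=\{y:\nabla H(y)\in K\}$ is a Bregman body for $H$.
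\end{lemma}
\begin{proof}
For each $y$, the function $y\cdot x-F(x)$ has a unique maximizer. So $H$ is finite and differentiable, and $y\in\partial F(x)$ if and only if $x=\nabla H(y)$. The set $K$ is compact, and hence so is $\partial F(K)$. The set $S=\{s:k^*(-s)<\infty\}$ is bounded, and $k(x)=\sup_{s\in S}[-s\cdot x-k^*(-s)]$. For $x=\nabla H(y)$ we have $L_y(s)=s\cdot x-F(x)$. Thus $x\in K$ if and only if $D_H(s,y)\le H(s)+k^*(-s)$ for all $s\in S$.
\end{proof}

\paragraph{(a) implies (b).} Copies of Bregman bodies are Bregman bodies, so we may assume $T=T^*=\partial f(K)\subseteq\inte\Delta$. The function $f$ is strictly convex on $K$. Indeed, if $f$ is affine on a segment $[x,x']\subseteq K$, a subgradient $\mu$ at the midpoint is also a subgradient at both ends. Since $\mu\in T$ is interior, $x=\nabla U(\mu)=x'$.

Let $F=f+\dist(\cdot,K)^2$. It grows superlinearly, $\partial F=\partial f$ on $K$, and $\{F+k\le0\}=K$. By Lemma \ref{lem:body}, it remains to show that $F$ is strictly convex. Suppose that $F$ is affine on $[x,x']$ with $x\ne x'$, so that both of its summands are. Let $z,z'$ be the points of $K$ nearest to $x,x'$. Then both inequalities in
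\[
\dist\Big(\frac{x+x'}2,K\Big)^2\le\Big|\frac{(x-z)+(x'-z')}2\Big|^2\le\frac{|x-z|^2+|x'-z'|^2}2
\]
are equalities. The second gives $x-z=x'-z'$, so $z\ne z'$. If this common vector is zero, then $[x,x']\subseteq K$, contradicting strict convexity of $f$ on $K$. Otherwise, note that $f+k<0$ at $(z+z')/2$. That point is then interior to $K$, which makes the first inequality strict, again a contradiction.

\paragraph{(b) implies (a).} Instead of shrinking $T$, we replace the simplex by $(\Delta-\mu)/\eps$. It thus suffices to find $R$ such that the conclusion holds for $T$ itself in every simplex $\Delta$ that contains $R\Ball$.

\medskip
\noindent\textit{Step 1: The decision problem.} Fix $\rho>0$ with $S\cup T\subseteq\rho\Ball$. We will take $R>\rho$. On $\R^d$, define
\[
h=\max_{p\in T}L_p,\qquad\ell=\min_{p\in T}L_p,\qquad\Lambda=h-\ell .
\]
Since $\ell\ge H-r$ on $S$,
\begin{equation}\label{eq:member}
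y\in T\iff L_y\ge\ell\text{ on }\R^d\iff L_y\ge\ell\text{ on }\rho\Ball .
\end{equation}
Give the agent no private information, the action set $A=\Delta$, and the payoff $u(a,\omega)=L_a(e_\omega)$. This is the proper scoring rule associated with $H$ \citep{Savage}, and $U=H$ on $\Delta$. An affine minorant of $H$ on $\R^d$ that touches $H$ at $y$ must equal $L_y$. So the problem is determinate, and it is regular if $H$ is strictly convex.

Let $C$ be the convex hull of the profiles of the actions in $T$. Then $h_C=h$ and $\ell_C=\ell$ on $\Delta$. We will find $\alpha\in(0,1)$ and a full-support $\tau$ with the prescribed atoms for which $C$ maximizes $G$. The prior is the mean of $\tau$, and the signal with law $s(\omega)\tau(ds)/\mu_0(\omega)$ in state $\omega$ generates $\tau$. Lemma \ref{lem:largest} and \eqref{eq:member} then give $T^*=T$. In the regular case, Theorem \ref{thm:regular}(b) shows that there is no other optimal region.

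Let $y_0$ minimize $H-\ell$ on $\rho\Ball$, with minimum $c\ge0$. Since $\ell$ is concave, differentiating along segments from $y_0$ gives
\begin{equation}\label{eq:slack}
L_{y_0}\ge\ell+c\quad\text{on }\rho\Ball .
\end{equation}
In particular, $y_0\in T$. If $c=0$, every $L_p$ with $p\in T$ touches $H$ at $y_0$, so $C=\{w_{y_0}\}$. Take $\alpha=1/N$ and any full-support $\tau$ with mean $y_0$ and the prescribed atoms. Then $C$ maximizes $G$ by Proposition \ref{prop:DS}(c). From now on assume $c>0$. By \eqref{eq:slack}, $\Lambda\ge c$ on $\rho\Ball$.

\medskip
\noindent\textit{Step 2: Links.} Call $(s,m,t)$ a \emph{link} if $t>0$ and
\[
p=\frac{m+ts}{1+t}\in T,\qquad L_p(s)=\ell(s).
\]
For a link with $s,m\in\Delta$ and any menu $C'$,
\begin{equation}\label{eq:certificate}
h_{C'}(m)+t\,\ell_{C'}(s)\le(1+t)H(p)\le h(m)+t\,\ell(s).
\end{equation}
For the first inequality, take $w\in C'$ that is best at $m$. The left side is at most $\pay{m}{w}+t\pay{s}{w}=(1+t)\pay{p}{w}$. The second holds because $(1+t)H(p)=L_p(m)+tL_p(s)$.

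\emph{Every $s$ begins a link with $|m|=R$.} Choose $p\in T$ with $L_p(s)=\ell(s)$. Since $c>0$, we have $p\ne s$. So $m=p+t(p-s)$ has norm $R$ for some $t>0$. Moreover,
\begin{equation}\label{eq:forward}
t\ge\frac{R-\rho}{R+\rho}\qquad\text{if }|s|=R .
\end{equation}

\emph{Every $m\notin T$ ends a link with $s\in\rho\Ball$.} Minimize
\[
(1+t)H\Big(\frac{m+ts}{1+t}\Big)-t\,\ell(s)\qquad\text{over }t\ge0,\ s\in\rho\Ball .
\]
The objective is at least $L_s(m)+tc$, so a minimizer $(t,s)$ exists. Let $p=(m+ts)/(1+t)$. For $s'\in\rho\Ball$ and $\eta>0$, replace $(t,s)$ by $\big(t+\eta,(ts+\eta s')/(t+\eta)\big)$. By concavity of $\ell$, the objective rises by at most $\eta[L_p(s')-\ell(s')]+o(\eta)$. Hence $L_p\ge\ell$ on $\rho\Ball$, and $p\in T$ by \eqref{eq:member}. Thus $p\ne m$ and $t>0$. The first-order condition in $t$ now gives $L_p(s)=\ell(s)$.

\medskip
\noindent\textit{Step 3: An inequality for the payoff gap.} Consider a link with $s,m\in\rho\Ball$, and choose $q\in T$ with $L_q(s)=h(s)$. Since $m=(1+t)p-ts$,
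\[
\Lambda(m)\ge L_p(m)-L_q(m)=(1+t)D_H(p,q)+t\Lambda(s).
\]
If $D_H(p,q)=0$, then $L_p=L_q$. So $D_H(p,q)$ has a positive lower bound on the compact set of triples $(s,p,q)\in\rho\Ball\times T\times T$ with $L_q(s)-L_p(s)\ge c$. As $\Lambda$ is bounded on $\rho\Ball$, there is $\vartheta\in(0,1)$, independent of the link and of $R$, such that
\begin{equation}\label{eq:backward}
t\Lambda(s)\le\vartheta\Lambda(m).
\end{equation}
Choose $\lambda\in(\vartheta,1)$ and set $\alpha=1/(1+\lambda)$. Then choose $R$ with $(R-\rho)/(R+\rho)>\lambda$.

\medskip
\noindent\textit{Step 4: Chains.} Fix $m_0\in\Delta$. Using Step 2, build links $(m_j,m_{j+1},t_j)$ for all $j\ge0$, with $|m_{j+1}|=R$. Also build them for $j=-1,-2,\dots$, with $m_j\in\rho\Ball$, for as long as $m_{j+1}\notin T$. The resulting chain lies in $\Delta$. It either has a first point $m_{j_0}\in T$ or is infinite in both directions. Define positive masses by
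\[
a_0=1,\qquad t_ja_{j+1}=\lambda a_j .
\]
By \eqref{eq:forward}, $a_j$ decays geometrically as $j\to\infty$. By \eqref{eq:backward},
\[
a_j\Lambda(m_j)\le(\vartheta/\lambda)\,a_{j+1}\Lambda(m_{j+1})\qquad\text{for }j\le-2,
\]
and $\Lambda(m_j)\ge c$ for these $j$. So $\sum_ja_j<\infty$. For any menu $C'$, we can regroup the absolutely convergent series
\[
\sum_ja_j\big[h_{C'}(m_j)+\lambda\ell_{C'}(m_j)\big]
=a_{j_0}h_{C'}(m_{j_0})+\sum_ja_{j+1}\big[h_{C'}(m_{j+1})+t_j\ell_{C'}(m_j)\big],
\]
where the first term on the right is absent if there is no first point. The menu $C$ maximizes every bracket on the right by \eqref{eq:certificate}. It also maximizes the first term, because $h=H$ on $T$. Since $\lambda=(1-\alpha)/\alpha$, the menu $C$ maximizes $G$ for the probability measure that puts mass proportional to $a_j$ on $m_j$.

Finally, let $m_0$ range over a countable dense subset of $\Delta$ that contains the prescribed set. Let $\tau$ be a mixture of the resulting measures with positive weights. It has full support and the prescribed atoms, and $C$ maximizes $G$ because $G$ is linear in $\tau$. \qed

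\subsection{Proof of Corollary \ref{cor:dense}}\label{app:dense}

Given $\eps>0$, take $F$ and $\delta$ from Lemma \ref{lem:smooth}. For large $M$, the set
\[
K'=\{x:F(x)+M(\dist(x,K)-3\delta/2)\le0\}
\]
lies between $K+\delta\Ball$ and $K+2\delta\Ball$. So $\partial f(K)\subseteq\nabla F(K')\subseteq\partial f(K)+\eps\Ball$. By Lemma \ref{lem:body}, $\nabla F(K')$ is a Bregman body for $F^*$, which is strictly convex because $F$ is differentiable. Theorem \ref{thm:converse} gives the first claim.

For the second, take $f(x)=|x|$ and $K=\{(1,t,0,\dots,0):|t|\le1\}$. Then $\partial f(K)$ is a circular arc, which is not star-shaped. A Hausdorff limit of compact star-shaped sets is star-shaped, so $\nabla F(K')$ is not star-shaped when $\eps$ is small. \qed

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}

Here $d\ge3$. We write $u,v,t$ for the first three coordinates of $x\in\R^d$. In vectors displayed with three coordinates, any further coordinates are zero.

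\medskip
\noindent\textit{Step 1: A convex set with an edge.} With $t_\pm=\max\{\pm t,0\}$, let
\[
f_0(x)=\tfrac12|x|^2+\max\{u+t_+^2,\,-u+t_-^2\},\qquad k(x)=2|u|+v,
\]
and let $K_0=\{f_0+k\le0\}$. Since $f_0+k\ge v^2/2+v$, we have $v\le0$ on $K_0$. At $x^\circ=(0,-1,0)$, the function $f_0+k$ is negative.

For each nonzero integer $n$, let $\epsilon_n$ be the sign of $n$, and put
\[
t_n=\frac1{2n},\qquad v_n=-1+\sqrt{1-3t_n^2},\qquad x_n=(0,v_n,t_n).
\]
Then $(f_0+k)(x_n)=0$, and $x_n\to0$ as $|n|\to\infty$. Near $x_n$ only one term of the maximum in $f_0$ is active, and $\nabla f_0(x_n)=(\epsilon_n,v_n,3t_n)$. Since $(-2\epsilon_n,1,0)\in\partial k(x_n)$, the vector
\[
\nu_n=(-\epsilon_n,\,1+v_n,\,3t_n)
\]
is a subgradient of $f_0+k$ at $x_n$. Strong convexity gives
\begin{equation}\label{eq:cap}
\nu_n\cdot(x-x_n)\le-\tfrac12|x-x_n|^2\qquad\text{for }x\in K_0 .
\end{equation}

\noindent\textit{Step 2: The teeth.} Choose radii $\delta_n>0$, tending to zero as $|n|\to\infty$, such that the balls $x_n+\delta_n\Ball$ are pairwise disjoint, avoid $0$ and $x^\circ$, and lie in the open set where the two terms of the maximum in $f_0$ differ. Define
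\[
\zeta_n(x)=\nu_n\cdot(x-x_n)+\tfrac12\delta_n^2,\qquad F=f_0+\max\{0,\sup_n\zeta_n\},\qquad K=\{F+k\le0\}.
\]
The function $F$ is finite and strongly convex, and $K\subseteq K_0$. By \eqref{eq:cap}, the compact set $Z_n=\{x\in K_0:\zeta_n(x)\ge0\}$ lies in $x_n+\delta_n\Ball$. So each $Z_n$ is open and closed in $Z=\{0\}\cup\bigcup_nZ_n$.

For $x\in K_0\setminus\{0\}$, inequality \eqref{eq:cap} gives $\limsup_{|n|\to\infty}\zeta_n(x)\le-|x|^2/2$. The $\zeta_n$ are uniformly Lipschitz, so all but finitely many of them are negative on a common neighborhood of $x$. Consequently, $F=f_0$ near each point of $K_0\setminus Z$, and $F=f_0+\max\{0,\zeta_n\}$ near each point of $Z_n$. In particular, $x^\circ\in K$, and
\begin{equation}\label{eq:tooth}
\partial F(Z_n)\subseteq I_n:=\nabla f_0(Z_n)+[0,1]\,\nu_n .
\end{equation}
As $n\to\pm\infty$, the sets $I_n$ converge to the segment $I_\pm$ from $(\pm1,0,0)$ to $z=(0,1,0)$. Note that $I_+\cap I_-=\{z\}$.

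We have $\zeta_n(x^\circ)<0<\zeta_n(x_n)$, and $f_0+k<0$ strictly between $x^\circ$ and $x_n$. Start where $\zeta_n$ vanishes on this segment and move slightly toward $x_n$. This gives a point $x_n'\in K\cap Z_n$ with $\zeta_n(x_n')>0$. The function $F$ is differentiable there, and
\[
y_n:=\nabla F(x_n')=\nabla f_0(x_n')+\nu_n\to z\qquad\text{as }|n|\to\infty .
\]

\noindent\textit{Step 3: Every optimal region contains the tips.} By Lemma \ref{lem:body}, $T=\partial F(K)$ is a Bregman body for $H=F^*$. Apply the construction of Theorem \ref{thm:converse}, in coordinates in which the copy is $T$ itself, with an atom of $\tau$ at each $y_n$. In the resulting problem,
\[
B(w_{y_n})=\{y\in\Delta:\nabla H(y)=x_n'\}=\{y_n\}.
\]
By Lemma \ref{lem:largest}, every optimal trust region $T'$ is contained in $T$ and contains all the points $y_n$. Being closed, it contains $z$.

\medskip
\noindent\textit{Step 4: No contraction exists.} Let $T^+$ be the set of points of $T$ with positive second coordinate. For $x\in K\setminus Z$, every element of $\partial F(x)=\partial f_0(x)$ has second coordinate $v\le0$. So the continuous map $\nabla H$ sends $T^+$ into $Z$. Along any path in $T^+$ that starts at $y_n$, the value of $\nabla H$ therefore stays in $Z_n$, and by \eqref{eq:tooth} the path stays in $I_n$.

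Suppose that $\Gamma:T'\times[0,1]\to T'$ is continuous, that $\Gamma(\cdot,0)$ is the identity, and that $\Gamma(\cdot,1)$ is constant. Let $r_0\le1$ be the largest time such that the second coordinate of $\Gamma(z,r)$ is at least $1/2$ for all $r\in[0,r_0]$. The paths $\Gamma(y_n,\cdot)$ converge uniformly to $\Gamma(z,\cdot)$. For large $|n|$ they thus remain in $T^+$, and hence in $I_n$, on $[0,r_0]$. Letting $n\to+\infty$ and $n\to-\infty$ gives $\Gamma(z,r_0)\in I_+\cap I_-=\{z\}$. The second coordinate of $z$ is $1$, so maximality forces $r_0=1$. But then $\nabla H(\Gamma(y_n,1))\in Z_n$ for all large $|n|$. This is impossible, because $\Gamma(\cdot,1)$ is constant and the sets $Z_n$ are disjoint. \qed

\end{document}
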